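\documentclass[preprint,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nl}{\nonumber\\}

\begin{document}

\title{Determining all helicity amplitudes from the visible distribution of
$\bar B\to D^*(\to D\pi)\tau^-(\to h^-\nu_\tau)\bar\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $\bar B\to D^*(\to D\pi)\tau^-(\to h^-\nu_\tau)\bar\nu$, with
$h=\pi,\rho$, has a five-dimensional distribution that can be measured without
the $\tau$ momentum. We derive it for all dimension-six four-fermion interactions
with any number of massless left- and right-handed neutrinos, and we solve the
inverse problem. At each $q^2$ the distribution is equivalent to 34 real
coefficients. If a single left-handed neutrino is emitted, they fix its seven
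complex amplitudes up to a common phase, with no form-factor input and no
discrete ambiguity, and no model with right-handed neutrinos reproduces them.
This requires two explicit conditions, which the Standard Model satisfies. With
one neutrino of each chirality, all fourteen complex amplitudes are fixed up to
two phases, outside a set of measure zero. Generic uniqueness is lost if a third
neutrino is added. Given the form factors, two values of $q^2$ determine all
eight complex couplings up to two phases. There are never more than eight
solutions, and there is only one outside two explicit special cases. We also give
a closed-form event weight that measures the right-handed-neutrino rate for
transverse $D^*$ independently of couplings and form factors.
\end{abstract}

\maketitle

\section{Introduction}

The measured ratios $R_{D^{(*)}}$ exceed their Standard Model (SM) values with a
combined significance above $3\sigma$ (see Refs.~\cite{LDK,Das}). If new physics
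(NP) in $b\to c\tau\bar\nu$ is responsible, angular distributions will be needed
to identify it. They must be written in terms of visible particles, because the
$\tau$ decay produces a second neutrino.

Such a five-dimensional distribution was constructed for $\tau\to\pi\nu_\tau$ in
Ref.~\cite{BDKL}, where a fit of the NP couplings was proposed, and for leptonic
$\tau$ decays in Ref.~\cite{Lep}. Liu, Datta and Kang \cite{LDK} obtained it for
$\tau\to\rho\nu_\tau$ and $a_1\nu_\tau$. These studies assume a left-handed (LH)
neutrino. Reference~\cite{Das} adds a massive right-handed (RH) neutrino in the
pion channel and studies one real coupling at a time. Amplitudes for the whole
chain are given in Ref.~\cite{LPR}. The use of the meson energy and angle to
separate $\tau$ polarization components is due to Refs.~\cite{AMW,Asadi,PHN},
which sum over the $D^*$ polarization.

A formula for the distribution does not tell us whether different amplitudes can
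produce the same data. This is the ``complete experiment'' problem of hadron
physics \cite{CT}; a related question for $\tau$ pairs is studied in
Ref.~\cite{Ai}. Ambiguities do occur in $\bar B\to D^*\tau\bar\nu$. Even with the
$\tau$ direction known, the twelve coefficients of the four-body distribution
leave a relative phase among the seven LH amplitudes free \cite{Alguero}. A RH
neutrino doubles the number of amplitudes \cite{Mandal} and introduces a
left--right degeneracy \cite{ABS}. To our knowledge, the problem has not been
solved for the visible distribution.

In this work we extend the distribution of Ref.~\cite{LDK} to both neutrino
chiralities and show that it removes these ambiguities, although neither the
$\tau$ direction nor the $\rho$ polarization is observed. As in Ref.~\cite{LDK},
we take the $B$ momentum to be known, the neutrinos massless, the $D^*$ and $\tau$
on shell, and the $\tau$ decay standard. Radiative corrections are neglected.

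Section~\ref{sec:dist} derives the distribution, and Sec.~\ref{sec:int}
constructs observables that isolate RH neutrinos. Section~\ref{sec:amp} recovers
the amplitudes without form factors. Section~\ref{sec:coup} recovers the
couplings, and Sec.~\ref{sec:con} concludes. The Appendix proves the uniqueness
of the fourteen amplitudes.

\section{Angular Distribution}\label{sec:dist}

\subsection{Decay kinematics}

We use the axes of Ref.~\cite{LDK}, with $z$ along the $D^*$ momentum. The
direction of the $D$ in the $D^*$ rest frame and that of $h$ in the $\tau\bar\nu$
rest frame are
\begin{equation}
\bv d=(\sin\theta^*,0,\cos\theta^*),\qquad
\bv u=(\sin\theta_h\cos\chi_h,\ \sin\theta_h\sin\chi_h,\ -\cos\theta_h).
\end{equation}
The energy $E_h$ in the $\tau\bar\nu$ frame fixes the cosine $x$ of the helicity
angle of $h$ in the $\tau$ frame:
\begin{equation}
x=\frac{2E_h-E_+-E_-}{E_+-E_-},\qquad
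E_+=\frac{q^2+m_h^2}{2\sqrt{q^2}},\qquad
E_-=\frac{m_\tau^4+m_h^2q^2}{2m_\tau^2\sqrt{q^2}}.
\end{equation}
It also fixes the angle $\vartheta$ between $\bv u$ and the unobserved $\tau$
direction $\bv n$:
\begin{equation}\label{eq:boost}
|\bv p_h|\cos\vartheta=\ell(x),\qquad
|\bv p_h|\sin\vartheta=\frac{m_\tau^2-m_h^2}{2m_\tau}\sqrt{1-x^2}.
\end{equation}
Here $\ell$ is the linear function with $\ell(1)=(q^2-m_h^2)/(2\sqrt{q^2})$ and
$\ell(-1)=(m_h^2q^2-m_\tau^4)/(2m_\tau^2\sqrt{q^2})$.

The spin analyzing power is $\alpha=1$ for the pion and
$\alpha=(m_\tau^2-2m_h^2)/(m_\tau^2+2m_h^2)$ for a spin-one meson \cite{HMZ}. A
broad resonance is treated at fixed hadronic mass $m_h$. We assume
\begin{equation}\label{eq:assume}
\alpha\neq0,\qquad q^2\neq m_\tau^4/m_h^2,\qquad r\equiv m_\tau/\sqrt{q^2}<1 .
\end{equation}
For $m_h=m_\pi$ or $m_\rho$ this holds at every physical $q^2$ above threshold.

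\subsection{Helicity amplitudes}

The effective Hamiltonian is
\begin{align}\label{eq:H}
\mathcal H=\frac{G_FV_{cb}}{\sqrt2}\Big\{
&\bar c\gamma_\mu(g_V-g_A\gamma_5)b\;\bar\tau\gamma^\mu(1-\gamma_5)\nu
+g_P\,\bar c\gamma_5b\;\bar\tau(1-\gamma_5)\nu\nl
&+g_T\,\bar c\sigma_{\mu\nu}(1-\gamma_5)b\;\bar\tau\sigma^{\mu\nu}(1-\gamma_5)\nu
+(\gamma_5\to-\gamma_5,\ g_i\to g_i')\Big\}+\text{h.c.}
\end{align}
Primes refer to the RH neutrino. In the notation of Ref.~\cite{LDK},
$g_{V,A}=1+g_L\pm g_R$ and $g_i'=0$. The density $\bar cb$ is omitted because its
$\bar B\to D^*$ matrix element vanishes.

Let $\xi_\pm$ be two-component spinors with spin along $\pm\bv n$, and let
$\Pi_\pm$ project on them. Up to a common factor, the left- and right-chiral
parts of the $\tau$ spinor follow from its rest-frame spinor by applying
$r\Pi_++\Pi_-$ and $\Pi_++r\Pi_-$. The antineutrino spinor is $\xi_+$ for the LH
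field and $\xi_-$ for the RH field. The $\tau$ is therefore produced in the spin
states
\begin{align}
\psi&=\big[(r\Pi_++\Pi_-)(v_0+\bv v\cdot\boldsymbol\sigma)
+(\Pi_++r\Pi_-)(t_0+\bv t\cdot\boldsymbol\sigma)\big]\xi_+,\nl
\psi'&=\big[(\Pi_++r\Pi_-)(v_0'-\bv v'\cdot\boldsymbol\sigma)
+(r\Pi_++\Pi_-)(t_0'-\bv t'\cdot\boldsymbol\sigma)\big]\xi_- ,
\end{align}
which do not interfere. The hadronic amplitudes $(v_0,\bv v)$ come from the
vector and axial currents, $t_0$ from the pseudoscalar density, and $\bv t$ from
the tensor current. Define
\begin{equation}\label{eq:sab}
s=rv_0+t_0,\qquad \bv a=\bv v+r\bv t,\qquad \bv b=r\bv v+\bv t,
\end{equation}
and likewise with primes. For a unit vector $\bv e\perp\bv n$ and
$\bv f=\bv n\times\bv e$, the helicity components in the frame
$(\bv e,\bv f,\bv n)$ are
\begin{align}\label{eq:psi}
\psi_+&=s+\bv n\cdot\bv b,&\psi_-&=(\bv e+i\bv f)\cdot\bv a,\nl
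\psi'_-&=s'+\bv n\cdot\bv b',&\psi'_+&=-(\bv e-i\bv f)\cdot\bv a'.
\end{align}

The decay $D^*\to D\pi$ replaces the $D^*$ polarization vector by $\bv d$.
Linearity in $\bv d$ and covariance under rotations about $z$ fix the $\theta^*$
dependence:
\begin{equation}\label{eq:theta}
s\to s\cos\theta^*,\qquad
\bv a\to(a_1\sin\theta^*,\ a_2\sin\theta^*,\ a_3\cos\theta^*),
\end{equation}
and likewise for the other scalars and vectors. Each neutrino is thus described
by seven complex numbers $(s,a_j,b_j)$ at each $q^2$. The amplitudes of
Ref.~\cite{LDK} correspond to
\begin{equation}\label{eq:dict}
v_0=\mathcal A_t,\qquad t_0=\mathcal A_{SP},\qquad
(v_1,v_2,v_3)=\big(-\mathcal A_\parallel/\sqrt2,\ i\mathcal A_\perp/\sqrt2,\
\mathcal A_0\big),
\end{equation}
with $t_j$ obtained from $v_j$ by $\mathcal A_i\to-4\mathcal A_{i,T}$. Until
Sec.~\ref{sec:coup} we allow the amplitudes to be arbitrary complex numbers.

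\subsection{The full five-dimensional distribution}

Choose $\bv e$ so that $h$ moves along $x\,\bv n+\sqrt{1-x^2}\,\bv e$ in the
$\tau$ frame. The rate is proportional to
\begin{equation}\label{eq:before}
(1+\alpha x)|\psi_+|^2+(1-\alpha x)|\psi_-|^2
+2\alpha\sqrt{1-x^2}\,\re(\psi_+^*\psi_-)+(\psi\to\psi'),
\end{equation}
where
$|(\bv e\pm i\bv f)\cdot\bv a|^2=|\bv a|^2-|\bv n\cdot\bv a|^2
\pm\bv n\cdot\im(\bv a\times\bv a^*)$.
At fixed $\bv u$ and $x$ we can write
\begin{equation}
\bv n=\bv u\cos\vartheta-\bv m\sin\vartheta,\qquad
\bv e=\bv u\sin\vartheta+\bv m\cos\vartheta,\qquad \bv f=\bv u\times\bv m,
\end{equation}
with a unit vector $\bv m\perp\bv u$. The phase space is $dx$ times the invariant
measure on frames, so we average uniformly over the unobserved $\bv m$. With
$U_{jk}=u_ju_k-\delta_{jk}/3$ and Legendre polynomials $P_l$, the averages are
\begin{gather}
\overline{\bv n}=\bv u\cos\vartheta,\qquad
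\overline{\bv e}=\bv u\sin\vartheta,\qquad \overline{\bv f}=0,\qquad
\overline{n_jn_k}=\tfrac13\delta_{jk}+P_2(\cos\vartheta)U_{jk},\nl
\overline{n_je_k}=\tfrac32\sin\vartheta\cos\vartheta\,U_{jk},\qquad
\overline{n_jf_k}=-\tfrac12\sin\vartheta\,\epsilon_{jkl}u_l .
\end{gather}
Inserting them in Eq.~\eqref{eq:before} gives
\begin{equation}\label{eq:rate}
\frac{d^5\Gamma}{dq^2\,d\cos\theta^*\,dx\,d\Omega_{\bv u}}
=\frac{3G_F^2|V_{cb}|^2|\bv p_{D^*}|\,q^2(1-r^2)^2}{2^{10}\pi^4m_B^2}\,
\mathcal B(D^*\to D\pi)\,\mathcal B(\tau\to h\nu_\tau)\,F,
\end{equation}
\begin{align}\label{eq:F}
F={}&\sum_\pm(1\pm\alpha x)\Big[N^\pm+\cos\vartheta\;\bv u\cdot\bv V^\pm
+P_2(\cos\vartheta)\,U_{jk}Q^\pm_{jk}\Big]\nl
&+\alpha\sqrt{1-x^2}\,\sin\vartheta\Big[\bv u\cdot\bv V^0
+3\cos\vartheta\;U_{jk}Q^0_{jk}\Big].
\end{align}
The prefactor is fixed by the known $d\Gamma/dq^2$ \cite{LDK,BDKL}, with
$\bv p_{D^*}$ taken in the $B$ frame. For complex numbers we abbreviate
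\begin{equation}
\ip yz=\re(yz^*),\qquad [y,z]=\im(yz^*),
\end{equation}
so that $\ip yz$ is the Euclidean scalar product in the complex plane. The
coefficients are
\begin{align}\label{eq:coef}
N^+&=|s|^2+\tfrac13|\bv b|^2+\tfrac23|\bv a'|^2,\qquad
N^-=|s'|^2+\tfrac13|\bv b'|^2+\tfrac23|\bv a|^2,\nl
\bv V^+&=2\re(s^*\bv b)-\im(\bv a'\times\bv a'^*),\qquad
\bv V^-=2\re(s'^*\bv b')+\im(\bv a\times\bv a^*),\nl
Q^+_{jk}&=\ip{b_j}{b_k}-\ip{a'_j}{a'_k},\qquad
Q^-_{jk}=\ip{b'_j}{b'_k}-\ip{a_j}{a_k},\nl
\bv V^0&=2\re(s^*\bv a-s'^*\bv a')+\im(\bv b^*\times\bv a+\bv b'^*\times\bv a'),\nl
2Q^0_{jk}&=\ip{a_j}{b_k}-\ip{a'_j}{b'_k}+(j\leftrightarrow k).
\end{align}
For several neutrino species, each term is summed over species.

With Eq.~\eqref{eq:dict}, the $|s|^2$ term reproduces $\mathcal S_{SP}$ of
Ref.~\cite{LDK}, including its normalization. The second line of
Eq.~\eqref{eq:F} is tested by the interference terms. For $m_h\to0$ and
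$\varepsilon=E_h/\sqrt{q^2}$ we obtain, in the notation of that paper,
$\mathcal R_{\parallel\perp}=-16r^2(1-2\varepsilon)(\varepsilon-r^2)/\varepsilon$
and $\mathcal R_{SP0T}=128r^2(2\varepsilon-r^2)$. Both agree with its Appendix B.

\subsection{The 34 measurable coefficients}

By Eq.~\eqref{eq:theta}, the terms of $F$ fall into the three groups of
Table~\ref{tab}. From now on the factors $\sin\theta^*$ and $\cos\theta^*$ are
removed from amplitudes and coefficients. Only $N^\pm$ and $V_3^\sigma$ contribute
to two groups. We write $N^\pm=N_T^\pm+N_L^\pm$ and
$V_3^\sigma=V_{3T}^\sigma+V_{3L}^\sigma$, where $T$ collects the terms built from
amplitude components 1 and 2.

\begin{table}[h]
\caption{Angular functions and their coefficients, with $\sigma=+,-,0$.}
\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$D^*$ factor & Functions of $\bv u$ & Coefficients & Number\\ \hline
$\sin^2\theta^*$ & $1,\ u_3,\ U_{11},\ U_{22},\ U_{12}$ &
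$N_T^\pm,\ V^\sigma_{3T},\ Q^\sigma_{11},\ Q^\sigma_{22},\ Q^\sigma_{12}$ & 14\\
$\cos^2\theta^*$ & $1,\ u_3,\ U_{33}$ &
$N_L^\pm,\ V^\sigma_{3L},\ Q^\sigma_{33}$ & 8\\
$\sin\theta^*\cos\theta^*$ & $u_1,\ u_2,\ U_{13},\ U_{23}$ &
$V^\sigma_1,\ V^\sigma_2,\ Q^\sigma_{13},\ Q^\sigma_{23}$ & 12\\ \hline
\end{tabular}
\end{table}

The twelve angular functions are linearly independent. The two or three functions
of $x$ that multiply each of them are also independent. To see this, suppose that
a combination vanishes. At $x=\pm1$ the $\sigma=0$ function is zero and
$|\cos\vartheta|=1$, by Eqs.~\eqref{eq:boost} and \eqref{eq:assume}. Since
$\alpha\ne0$, the two endpoint equations force the $\sigma=\pm$ coefficients to
vanish, and the third then vanishes too.

Hence \emph{two models give the same distribution at a given $q^2$ if and only if
their 34 coefficients agree}. Each coefficient is a moment of the data, with a
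weight found by inverting the Gram matrix of the 34 functions.

\section{Integrated Observables}\label{sec:int}

For any vector let $y_\pm=(y_1\pm iy_2)/\sqrt2$, so that
$|y_\pm|^2=\frac12(|y_1|^2+|y_2|^2)\pm[y_1,y_2]$. Equation~\eqref{eq:coef} gives
\begin{align}\label{eq:null}
2|a'_\pm|^2&=N_T^+-\tfrac13(Q^+_{11}+Q^+_{22})\mp V^+_{3T},\nl
|b'_+|^2+|b'_-|^2&=N_T^-+\tfrac23(Q^-_{11}+Q^-_{22}),\nl
|s'\pm b'_3|^2&=N_L^-+\tfrac23Q^-_{33}\pm V^-_{3L}.
\end{align}
These five observables vanish for arbitrary LH interactions. They are sums of
squares, so different RH species cannot cancel in them. If all five vanish, every
RH amplitude except $a_3'$ is zero. For comparison, the test of
Ref.~\cite{Alguero} assumes real couplings and no tensor operator. The difference
of the last two observables is the helicity-resolved forward--backward asymmetry
considered in Ref.~\cite{Bec}.

The first two lines determine the width $\Gamma_T^{\rm RH}$ into a transverse
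$D^*$ and a RH neutrino. Its weight can be written in closed form. By
Eq.~\eqref{eq:boost}, the part of $|\bv p_h|^2F$ that is even in $\bv u$ is a
cubic polynomial in $x$. The endpoint values of the even part of $F$ are
therefore obtained by integrating over $x$ with
\begin{equation}
\kappa_\pm(x)=\frac{|\bv p_h|^2}{\ell(\pm1)^2}
\sum_{l=0}^3\big(l+\tfrac12\big)P_l(\pm x).
\end{equation}
It follows that
$W_\pm=\frac14\big[\kappa_++\kappa_-\pm(\kappa_+-\kappa_-)/\alpha\big]$
projects the even part of $F$ onto $N^\pm+U_{jk}Q^\pm_{jk}$.

The weight $\frac38(3-5\cos^2\theta^*)$ selects the first row of Table~\ref{tab}.
Averaging that row over $\chi_h$ leaves
$N_T^\pm-\frac13(Q^\pm_{11}+Q^\pm_{22})P_2(\cos\theta_h)$. The transverse RH
contribution to $\int F\,d\cos\theta^*dx\,d\Omega_{\bv u}$ is
$\frac{32\pi}9\sum_\pm(2|a'_\pm|^2+|b'_\pm|^2)$. Combining these facts with
Eq.~\eqref{eq:null}, we find
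\begin{equation}\label{eq:GR}
\Gamma_T^{\rm RH}=\int d\Gamma\,\Big(1-\tfrac53\cos^2\theta^*\Big)
\Big\{2W_+\big[1+5P_2(\cos\theta_h)\big]+W_-\big[1-10P_2(\cos\theta_h)\big]\Big\}.
\end{equation}
Both sides include the branching fractions of Eq.~\eqref{eq:rate}. The identity
holds in any $q^2$ bin, for any couplings, form factors and number of species. We
have not optimized the variance of the weight.

\section{Extracting the helicity amplitudes}\label{sec:amp}

\subsection{A left-handed neutrino}

Suppose that the data at some $q^2$ come from one LH neutrino with
\begin{equation}\label{eq:cond}
\im(\bv a\times\bv a^*)\neq0,\qquad s\neq0 .
\end{equation}
The first condition says that $a_1,a_2,a_3$ span the complex plane over the
reals. In the SM, $[a_1,a_2]\propto|\bv p_{D^*}|A_1V$ and
$s\propto|\bv p_{D^*}|A_0$, where $A_0$, $A_1$ and $V$ are the usual nonvanishing
form factors. Both conditions then hold everywhere except at zero recoil.

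\emph{Result 1. Under Eq.~\eqref{eq:cond}, consider any model, with any number of
LH and RH neutrinos, that gives the same distribution. All of its RH amplitudes
vanish. Its LH species have amplitudes $c_\nu(s,\bv a,\bv b)$ with
$\sum_\nu|c_\nu|^2=1$.}

The remaining freedom is only a choice of basis for the unobserved neutrinos. For
one species it is the overall phase.

To prove this, mark the competing amplitudes with tildes. The five observables in
Eq.~\eqref{eq:null} vanish, so only $\tilde a_3'$ can be nonzero in the RH
sector. Put $\omega=\sum_\nu|\tilde a_3'^{(\nu)}|^2$. This quantity enters only
$N_L^+$ and $Q^+_{33}$.

The coefficients $Q^-$ and $\bv V^-$ now give the real and imaginary parts of the
matrix equation
$\sum_\nu\tilde{\bv a}^{(\nu)}\tilde{\bv a}^{(\nu)\dagger}=\bv a\bv a^\dagger$.
Its right-hand side has rank one, so $\tilde{\bv a}^{(\nu)}=c_\nu\bv a$ with
$\sum|c_\nu|^2=1$. A unitary change of the LH basis leaves Eq.~\eqref{eq:coef}
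invariant, and we use it to set $c=(1,0,\dots)$.

Only the first species then contributes to $Q^0$ and $\bv V^0$. The differences
$\delta s=\tilde s^{(1)}-s$ and $\delta\bv b=\tilde{\bv b}^{(1)}-\bv b$ obey
\begin{equation}\label{eq:lin}
\ip{a_j}{\delta b_k}+\ip{a_k}{\delta b_j}=0,\qquad
2\re(\delta s^*\bv a)+\im(\delta\bv b^*\times\bv a)=0 .
\end{equation}
Choose $j,k$ with $[a_j,a_k]\neq0$. The $jj$ and $kk$ equations give
$\delta b_j=i\lambda_ja_j$ and $\delta b_k=i\lambda_ka_k$ with real
$\lambda_j,\lambda_k$. The $jk$ equation gives $\lambda_j=\lambda_k\equiv\lambda$.
For the third index $l$, the number $\delta b_l-i\lambda a_l$ is orthogonal to
both $a_j$ and $a_k$, so it vanishes. Thus $\delta\bv b=i\lambda\bv a$.

Since $\bv a^*\times\bv a$ is purely imaginary,
$\im(\delta\bv b^*\times\bv a)=0$. The second equation in \eqref{eq:lin} then says
that $\delta s$ is orthogonal to every $a_j$, so $\delta s=0$.

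Next, equality of $N_L^+-\frac13Q^+_{33}$ in the two models reads
\begin{equation}
|s|^2=|s|^2+\sum_{\nu\ge2}|\tilde s^{(\nu)}|^2+\omega .
\end{equation}
Hence $\omega=0$ and $\tilde s^{(\nu)}=0$ for $\nu\ge2$. Equality of $\bv V^+$
gives $\lambda\ip{s}{ia_j}=0$ for all $j$, which forces $\lambda=0$ by
Eq.~\eqref{eq:cond}. Finally, the trace of $Q^+$ gives
$\sum_{\nu\ge2}|\tilde{\bv b}^{(\nu)}|^2=0$. This completes the proof.

The proof is also a reconstruction procedure. One reads $\bv a$ from the rank-one
matrix and takes any solution $\bv b_0$ of the linear equations for $Q^0$. The
linear equations for $\bv V^0$ then give $s$, and
\begin{equation}
\bv b=\bv b_0+i\lambda\bv a,\qquad
\lambda=\frac{V_j^+-2\ip{s}{b_{0j}}}{2\ip{s}{ia_j}},
\end{equation}
for any $j$ with nonzero denominator. In particular, the tensor amplitudes
$\bv t=(\bv b-r\bv a)/(1-r^2)$ are measured without form factors.

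Neither condition in Eq.~\eqref{eq:cond} can simply be dropped. If $s=0$, the
choices $\bv b=\zeta\bv a$ and $\bv b=\zeta^*\bv a$ give the same coefficients for
any complex $\zeta$. If $\bv a$ and $\bv b$ are real, so do $s$ and $s^*$.

\subsection{Both chiralities}

When a RH neutrino is present, the coefficients mix the two chiralities and the
rank-one argument no longer applies. The solution is nevertheless unique in
general.

\emph{Result 2. Consider models with one LH and one RH neutrino at a fixed $q^2$.
For all amplitudes outside a proper real algebraic subset of $\mathbb C^{14}$, the
distribution determines $(s,\bv a,\bv b)$ and $(s',\bv a',\bv b')$, each up to its
overall phase.}

This is a global statement, so it excludes discrete ambiguities as well as flat
directions. The proof is given in the Appendix. The $\sin^2\theta^*$ terms leave
finitely many candidates for the transverse amplitudes. For each candidate, the
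mixed terms give the longitudinal amplitudes through a linear system. The
$\cos^2\theta^*$ terms then reject every false candidate.

Result 2 cannot be extended to a third neutrino. Two species of one chirality and
one of the other have $(28-4)+(14-1)=37$ real parameters after changes of basis
are removed, and there are only 34 coefficients.

The condition $\alpha\ne0$ is also necessary. At $\alpha=0$ only the sums of the
$+$ and $-$ coefficients remain, and these are the twelve coefficients of the
four-body distribution. They do not change when a purely LH solution is replaced
by
\begin{equation}
\text{LH: }\cos\phi\,(s,\bv a,\bv b),\qquad
\text{RH: }\sin\phi\,(s^*,\bv a^*,\bv b^*),
\end{equation}
a continuous form of the symmetry noted in Ref.~\cite{ABS}. The $\pi$ and $\rho$
channels thus determine quantities that even a perfect measurement of the $\tau$
direction alone would leave open. The polarization-summed $a_1$ channel, with
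$\alpha\simeq0.02$ \cite{LDK}, is close to this degenerate limit.

\section{Determination of the new-physics couplings}\label{sec:coup}

The amplitudes generated by Eq.~\eqref{eq:H} form a lower-dimensional family in
$\mathbb C^{14}$, so Result 2 does not automatically cover them. We treat this
family directly, for all values of the couplings, taking $|V_{cb}|$ and the form
factors as known. By Eq.~\eqref{eq:dict} and the standard matrix elements
\cite{LDK,Sakaki},
\begin{align}\label{eq:EFT}
\bv v&=(g_AH_1,\ ig_VH_2,\ g_AH_3),&\bv t&=g_T(K_1,\ iK_2,\ K_3),&
s&=g_PH_P+rg_AH_t,\nl
\bv v'&=(g'_AH_1,\ -ig'_VH_2,\ g'_AH_3),&\bv t'&=g'_T(K_1,\ -iK_2,\ K_3),&
s'&=g'_PH_P+rg'_AH_t,
\end{align}
where the $H$'s and $K$'s are real combinations of form factors. The second line
is the reflection of the first in the $xz$ plane, because the primed operators are
the parity images of the unprimed ones.

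Choose $q_1^2$ such that
\begin{equation}\label{eq:FF}
H_1H_2K_1K_2H_P\neq0,\qquad H_1K_3\neq H_3K_1,
\end{equation}
and $q_2^2$ such that $H_2K_2/(H_1K_1)$ differs from its value at $q_1^2$. These
requirements are mild. In the heavy-quark limit, with
$w=(m_B^2+m_{D^*}^2-q^2)/(2m_Bm_{D^*})$,
\begin{equation}
\frac{H_3K_1}{H_1K_3}=\frac{(m_B-m_{D^*})^2}{q^2},\qquad
\left|\frac{H_2K_2}{H_1K_1}\right|
=\frac{w-1}{w+1}\,\frac{m_B+m_{D^*}}{m_B-m_{D^*}},
\end{equation}
and any two distinct interior points will do. We work at $q_1^2$ unless stated
otherwise.

\emph{Moduli.} Define the real symmetric matrices
\begin{gather}
\mathcal V_{jk}=\ip{v_j}{v_k}-\ip{t'_j}{t'_k},\qquad
\mathcal T_{jk}=\ip{t_j}{t_k}-\ip{v'_j}{v'_k},\nl
2\mathcal X_{jk}=\ip{v_j}{t_k}-\ip{v'_j}{t'_k}+(j\leftrightarrow k).
\end{gather}
Equations~\eqref{eq:sab} and \eqref{eq:coef} give
\begin{equation}
\begin{pmatrix}Q^+\\Q^-\\Q^0\end{pmatrix}=
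\begin{pmatrix}r^2&1&2r\\-1&-r^2&-2r\\r&r&1+r^2\end{pmatrix}
\begin{pmatrix}\mathcal V\\\mathcal T\\\mathcal X\end{pmatrix}.
\end{equation}
The determinant is $(1-r^2)^3$, so all three matrices are measured. For
$j,k\in\{1,3\}$ we have $\mathcal V_{jk}=|g_A|^2H_jH_k-|g_T'|^2K_jK_k$, which fixes
$|g_A|$ and $|g_T'|$ by Eq.~\eqref{eq:FF}. Then
$\mathcal V_{22}=|g_V|^2H_2^2-|g_T'|^2K_2^2$ fixes $|g_V|$. In the same way,
$\mathcal T$ fixes $|g_T|$, $|g_A'|$ and $|g_V'|$.

\emph{Real parts.} The LH counterpart of the first line of Eq.~\eqref{eq:null} is
\begin{equation}
2|a_\pm|^2=N_T^--\tfrac13(Q^-_{11}+Q^-_{22})\pm V^-_{3T}.
\end{equation}
After the known moduli are subtracted, $|a_+|^2+|a_-|^2$ gives
$H_1K_1\ip{g_A}{g_T}+H_2K_2\ip{g_V}{g_T}$. Its values at $q_1^2$ and $q_2^2$
separate the two terms. The difference $|a_+|^2-|a_-|^2$ gives
\begin{equation}
[a_1,a_2]=-\ip{g_AH_1+rg_TK_1}{\,g_VH_2+rg_TK_2},
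\end{equation}
and hence $\ip{g_A}{g_V}$. All scalar products among $(g_A,g_V,g_T)$ are now
known, so this triple is fixed up to a phase and complex conjugation. The same
argument applies to the primed triple.

\emph{Imaginary parts.} Let $J_A=[g_A,g_T]+[g_A',g_T']$ and
$J_V=[g_V,g_T]+[g_V',g_T']$. For $j=1,3$,
\begin{gather}
\mathcal V_{12}=H_1H_2[g_A,g_V],\qquad \mathcal T_{12}=H_1H_2[g'_A,g'_V],\nl
2\mathcal X_{j2}=H_jK_2J_A-H_2K_jJ_V .
\end{gather}
By Eq.~\eqref{eq:FF}, these determine $[g_A,g_V]$, $[g'_A,g'_V]$, $J_A$ and $J_V$.
Conjugating just one triple preserves them only if all three of its brackets
vanish, in which case the conjugation is merely a phase. Conjugating both triples
preserves them only if all four are zero.

\emph{Pseudoscalar couplings.} Once the triples are chosen,
$\bv a,\bv b,\bv a',\bv b'$ are known. Then $\bv V^+$ gives every $\ip{s}{b_j}$ and
$N_L^+$ gives $|s|$. If the $b_j$ span the complex plane, $s$ is unique, and so is
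$g_P$. If they span a line, $s$ is fixed up to reflection in that line. If
$\bv b=0$, Eq.~\eqref{eq:FF} implies $g_A=g_V=g_T=0$, and the phase of $g_P$ is the
overall phase. The primed sector is treated with $\bv V^-$ and $N_L^-$.

Collecting these steps, we have proved the following.

\emph{Result 3. For arbitrary complex couplings in Eq.~\eqref{eq:H}, the
distributions at $q_1^2$ and $q_2^2$ admit at most eight solutions, up to the two
overall phases. The solution is unique unless one of the following holds:
\begin{itemize}
\item[(i)] $[g_A,g_V]=[g'_A,g'_V]=J_A=J_V=0$, while $[g_A,g_T]$ or $[g_V,g_T]$ is
nonzero;
\item[(ii)] the components of $\bv b$, or those of $\bv b'$, span exactly one real
line in the complex plane at $q_1^2$.
\end{itemize}}

Case (i) needs CP-violating tensor couplings in both sectors, tuned to cancel.
Case (ii) affects only a pseudoscalar coupling, and it does not occur in the LH
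sector near the SM. It can be a true ambiguity: if $g_V'=g_T'=0$, conjugating
$g_P'/g_A'$ leaves the distribution unchanged at every $q^2$.

\section{Conclusion}\label{sec:con}

We have written the visible distribution of
$\bar B\to D^*(\to D\pi)\tau^-(\to h^-\nu_\tau)\bar\nu$ for both neutrino
chiralities in terms of 34 coefficients, and we have shown that it can be
inverted. For a LH neutrino satisfying Eq.~\eqref{eq:cond}, all seven amplitudes
follow without form factors, and RH neutrinos cannot imitate them. With one
neutrino of each chirality, all fourteen amplitudes are generically unique. With
known form factors, the eight complex couplings have no flat direction besides the
two unobservable phases.

These statements concern exact distributions. We have made no estimate of
statistical errors, backgrounds or detector effects, and the exceptional set in
Result 2 is not given explicitly. Results 1 and 2 hold at fixed $q^2$, so a fit in
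wide bins must allow for the $q^2$ dependence of the amplitudes. The observables
in Eqs.~\eqref{eq:null} and \eqref{eq:GR} can be integrated over $q^2$, which
makes them natural first measurements at Belle II.

\appendix
\section{Proof of Result 2}

The use of dimension counting is familiar from phase retrieval \cite{BCE}.
Theorems for generic measurements do not apply here, because our 34 quadratic
forms are fixed by the decay.

Let $X\in\mathbb C^8$ collect components 1 and 2 of
$\bv a,\bv b,\bv a',\bv b'$, and let $Y=(s,a_3,b_3,s',a_3',b_3')\in\mathbb C^6$.
The three rows of Table~\ref{tab} are
\begin{equation}
\mathcal F_T(X)\in\mathbb R^{14},\qquad \mathcal F_L(Y)\in\mathbb R^{8},\qquad
M(X)Y\in\mathbb R^{12},
\end{equation}
where $M(X)$ is a real $12\times12$ matrix that is linear in $X$. An orbit will
mean an orbit of the two overall phases. All dimensions are real.

\subsection{The map $\mathcal F_T$ has rank 14 at some point}

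By Eq.~\eqref{eq:null} and its LH counterpart, the 14 coefficients are linearly
equivalent to $|a_\pm|^2$, $|a'_\pm|^2$, $|b_+|^2+|b_-|^2$, $|b'_+|^2+|b'_-|^2$ and
\begin{align}
Z^+&=\tfrac12(Q^+_{11}-Q^+_{22})+iQ^+_{12}=b_+b_-^*-a'_+a'^*_-,\nl
Z^-&=\tfrac12(Q^-_{11}-Q^-_{22})+iQ^-_{12}=b'_+b'^*_--a_+a_-^*,\nl
Z^0&=Q^0_{11}-Q^0_{22}+2iQ^0_{12}
=a_+b_-^*+b_+a_-^*-a'_+b'^*_--b'_+a'^*_-,\nl
R_\pm&=\tfrac12(Q^0_{11}+Q^0_{22}\mp V^0_{3T})
=\ip{a_\pm}{b_\pm}-\ip{a'_\mp}{b'_\mp}.
\end{align}
Take $a_\pm=a'_\pm=1$, $b_+=i$, $b'_+=1+i$ and $b_-=b'_-=0$. Consider a variation
that preserves $\mathcal F_T$ to first order. After subtracting the two phase
rotations, the six conditions on moduli give
\begin{equation}
\delta a_-=\delta a'_-=0,\quad \delta a_+=i\phi,\quad \delta a'_+=i\phi',\quad
\delta b_+=i\eta\, b_+,\quad \delta b'_+=i\eta'\,b'_+,
\end{equation}
with real $\phi,\phi',\eta,\eta'$. The equations $\delta Z^\pm=0$ give
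$\delta b_-^*=\phi'$ and $\delta b'^*_-=(1+i)\phi/2$. The remaining ones are
\begin{gather}
\delta Z^0=(\phi'-\eta-\phi/2+\eta')-i(\phi/2+\eta')=0,\nl
\delta R_+=\phi/2-\eta=0,\qquad \delta R_-=\eta'=0 .
\end{gather}
They force $\eta'=\phi=\eta=\phi'=0$. The kernel consists of the two phase
rotations, so the rank is $16-2=14$.

\subsection{The matrix $M$ is invertible at some point}

Take $a_{1,2}=a'_{1,2}=0$ and $(b_1,b_2)=(b_1',b_2')=(1,i)$. For $j=1,2$, the
coefficients $V_j^+=2\ip{s}{b_j}$ and $Q^+_{j3}=\ip{b_j}{b_3}$ give $s$ and $b_3$.
Likewise $V_j^-$ and $Q^-_{j3}$ give $s'$ and $b_3'$. Finally,
\begin{equation}
2Q^0_{j3}=\ip{b_j}{a_3-a_3'},\qquad V_1^0=[a_3+a_3',b_2],\qquad
V_2^0=-[a_3+a_3',b_1]
\end{equation}
give $a_3$ and $a_3'$.

\subsection{There are finitely many candidates}

Let $\Sigma$ be the set of $X$ at which $\mathcal F_T$ has rank below 14 or
$\det M=0$. By the two preceding steps, $\Sigma$ is a proper algebraic set, so
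$\dim\Sigma\le15$. It is a union of orbits, and $\mathcal F_T$ is constant on each
orbit. Orbits are two-dimensional except on the two eight-dimensional subspaces
where one chirality vanishes. Hence the semialgebraic set $\mathcal F_T(\Sigma)$
has dimension at most 13. Since $\mathcal F_T$ is a submersion outside $\Sigma$,
the preimage $\mathcal F_T^{-1}(\mathcal F_T(\Sigma))$ has measure zero.

Fix $X$ outside this preimage. The solutions $\tilde X$ of
$\mathcal F_T(\tilde X)=\mathcal F_T(X)$ avoid $\Sigma$, so they form a
two-dimensional manifold in which each orbit is open. This manifold is compact,
because $N_T^++N_T^-$ is positive definite. It therefore consists of finitely many
orbits. Choose one representative $\tilde X$ of each. Its longitudinal amplitudes
must be
\begin{equation}\label{eq:Lambda}
\tilde Y=\Lambda Y,\qquad \Lambda=M(\tilde X)^{-1}M(X),
\end{equation}
where the real-linear map $\Lambda$ does not depend on $Y$. The candidate
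reproduces the data only if
\begin{equation}\label{eq:test}
\mathcal F_L(\Lambda Y)=\mathcal F_L(Y).
\end{equation}

\subsection{False candidates are rejected}

We claim that if Eq.~\eqref{eq:test} holds for all $Y$, then $\tilde X$ lies on
the orbit of $X$. The components of $\mathcal F_L$ are linearly equivalent to
\begin{gather}
|s\pm b_3|^2,\qquad |b_3|^2-|a_3'|^2,\qquad |s'\pm b_3'|^2,\qquad
|b_3'|^2-|a_3|^2,\nl
\ip{s}{a_3}-\ip{s'}{a_3'},\qquad \ip{b_3}{a_3}-\ip{b_3'}{a_3'} .
\end{gather}
Put $p_\pm=s\pm b_3$. The number $\tilde p_\pm$ is linear in $Y$ and has the same
modulus as $p_\pm$. Thus $\tilde p_\pm=O_\pm p_\pm$, where $O_\pm$ are orthogonal
maps of the complex plane. Preservation of $|b_3|^2-|a_3'|^2$ then reads
\begin{equation}
|\tilde a_3'|^2=|a_3'|^2-\tfrac12\big(\ip{O_+p_+}{O_-p_-}-\ip{p_+}{p_-}\big).
\end{equation}
At $a_3'=0$ the right-hand side is nonnegative and odd in $p_-$, so it vanishes
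identically. Hence $O_+=O_-\equiv O$, which gives $\tilde s=Os$,
$\tilde b_3=Ob_3$ and $|\tilde a_3'|=|a_3'|$.

Similarly $\tilde s'=O's'$, $\tilde b_3'=O'b_3'$ and $|\tilde a_3|=|a_3|$ for an
orthogonal map $O'$. So $\tilde a_3$ and $\tilde a_3'$ are orthogonal images of
$a_3$ and $a_3'$. Preservation of $\ip{s}{a_3}-\ip{s'}{a_3'}$ identifies them as
$\tilde a_3=Oa_3$ and $\tilde a_3'=O'a_3'$.

Now use $M(\tilde X)\Lambda Y=M(X)Y$, with $j=1,2$. When only $b_3$ is nonzero,
$Q^+_{j3}$ gives $\tilde b_j=Ob_j$. When only $a_3$ is nonzero, $Q^-_{j3}$ gives
$\tilde a_j=Oa_j$, and $V^-_{1,2}$ give $(\det O-1)[a_j,a_3]=0$. Outside $\Sigma$
we have $(a_1,a_2)\neq0$, since otherwise $|a_\pm|^2$ would have zero
differential. Therefore $\det O=1$, and $O$ is multiplication by a phase. The same
argument applies to $O'$, which proves the claim.

For each of the finitely many false orbits, Eq.~\eqref{eq:test} is thus a
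nontrivial polynomial condition on $Y$ and holds only on a set of measure zero. On
the true orbit we may take $\tilde X=X$, and Eq.~\eqref{eq:Lambda} gives
$\tilde Y=Y$.

The set of $(X,Y)$ that admit a solution off their own orbit is semialgebraic, by
the Tarski--Seidenberg theorem. By Fubini's theorem it has measure zero. A
semialgebraic set of measure zero lies in a proper real algebraic subset, and
Result 2 follows.

\end{document}
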